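\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{subsection}
\newcommand{\step}{\setcounter{equation}{\value{theorem}}\addtocounter{theorem}{1}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\thetheorem.\ }
\newenvironment{pfclaim}{\noindent\emph{Proof of the claim:}}{\par\smallskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathscr O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\alg}{\mathrm a}
\newcommand{\sep}{\mathrm s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
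\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Weak almost purity via extensions of least degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A sufficiently ramified base absorbs nearly all the ramification of its finite
coverings. Tate discovered this for ramified $\mathbb Z_p$-extensions of a
$p$-adic field \cite{Ta}, and Faltings explained it by means of differentials
and carried it to higher dimension \cite{Fa}. The monograph of Gabber and Ramero
\cite{GR} builds the foundations for such statements, and culminates in a
\emph{weak purity theorem} \cite[Th.~7.4.17]{GR}, which we take to be its main
theorem. It concerns a cofiltered system of adic spaces over a deeply ramified
field, whose integral differentials become divisible in the limit, up to
torsion. The conclusion is that every finite \'etale covering of the system is
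weakly \'etale, in the sense of almost ring theory, on each stalk of $\cO^+$.

This note gives a short proof of that theorem, under the same hypotheses
(theorem \ref{th_main}). No result of \cite{GR} is used.

The difficulty lies in valuation theory. The original proof first determines the
homology of the cotangent complex of an algebraic extension of valuation rings.
For this it passes to the strict henselization and the maximal tame extension,
and examines several kinds of extensions of prime degree. It then identifies the
different with a Fitting ideal of the module of differentials, and treats
transcendental extensions with the aid of logarithmic differentials
\cite[\S\S6.2--6.6]{GR}.

Parts of this work have since been redone. Cutkosky and Kuhlmann \cite{CK},
building on \cite{CKR}, reprove the characterization of deeply ramified fields.
They use ramification theory to reduce to Artin--Schreier and Kummer extensions,
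which they compute case by case. Cutkosky \cite{Cu} deduces almost purity for
fields of rank one from these computations. Maex \cite{Ma} obtains the results
on the cotangent complex from Mac Lane--Vaqui\'e chains. Almost purity for
perfectoid fields can also be proved by tilting \cite{Sch}, \cite{KL}, or by
ultrapowers \cite{JK}. These last methods start from the surjectivity of
Frobenius, which would still have to be derived from the hypothesis on
differentials.

Our simplification rests on two observations.

First, one can reach the algebraic closure of a valued field by adjoining, at
each stage, \emph{an element of least degree}. All polynomials of smaller degree
are then split, and a few lines show that the new valuation ring is a union of
hypersurfaces over the old one (lemma \ref{lem_key}). The argument is the same
in every rank and characteristic, and needs neither ramification theory nor key
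polynomials.

Second, once the differentials of a finite extension vanish, a single
determinant shows that its diagonal idempotent is almost integral (proposition
\ref{prop_idem}). So the different never has to be computed. Transcendental
extensions need no separate study either: Frobenius disposes of them in residue
characteristic $p$, and in residue characteristic zero a trace argument gives
purity directly.

Several ingredients are borrowed. The estimate in lemma \ref{lem_key} belongs to
the theory of pseudo-convergent sequences \cite{Ka}, and appears in
\cite[Lemma~6.1.9]{GR}. Descriptions of valuation rings as unions of monogenic
algebras are found in \cite[Prop.~6.3.11]{GR} and \cite{CK} for prime degrees,
and in \cite{CKR}, \cite{NS} for ``pure'' extensions. What appears to be new is
that a tower of such extensions is available for free. The determinant is the
one in the usual proof of Nakayama's lemma. Lemma \ref{lem_Frob} and its proof
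are those of \cite[Lemma~6.5.9]{GR}. The use of transitivity in proposition
\ref{prop_crit} and the lifting of the idempotent in proposition
\ref{prop_local} are adapted from \cite[\S7.4]{GR}. Deducing almost projectivity
from the trace is Faltings' method.

The proof is complete at the end of theorem \ref{th_main}. We also obtain almost
purity for fields \cite[Prop.~6.6.2]{GR} and the uniform estimates of
\cite[\S7.5]{GR}, as corollaries \ref{cor_fields} and \ref{cor_uniform}. An
appendix, independent of the purity theorem, derives
\cite[Th.~6.5.8 and 6.5.15]{GR} from the same lemma.

\section{Valuation theory}

Section \ref{sec_alg} bounds the cotangent complex of an algebraic extension.
Section \ref{sec_deep} turns this bound into a criterion for a field to be
deeply ramified, and section \ref{sec_idem} proves purity over such a field.

\subsection{Preliminaries}

\para\label{par_val}
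A valued field $F$ may have any rank, unless we say otherwise. We write $F^+$
for its valuation ring, and $F^\sep\subset F^\alg$ for a separable and an
algebraic closure, with some extension of the valuation. Any two such extensions
are conjugate. We use the following facts from \cite[Ch.~VI]{Bou}.

Torsion-free $F^+$-modules are flat, so $F^+\to E^+$ is faithfully flat for
every valued extension $E$ of $F$. If $E$ is algebraic over $F$, the valuation
rings of $E$ extending $F^+$ are the localizations, at the maximal ideals, of
the integral closure of $F^+$ in $E$. If $F$ has rank one and $E$ is finite
separable, then $\widehat F\otimes_FE$ is the product of the completions of $E$
for these valuations.

\para\label{par_cot}
From \cite[Ch.~II, III]{Il} we use only the general properties of the cotangent
complex $\LL_{B/A}$. It can be computed, functorially, from any simplicial
resolution of $B$ by polynomial $A$-algebras. It commutes with filtered colimits
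and localization, and with arbitrary base change when $B$ is flat over $A$. It
vanishes for separable algebraic field extensions. If $B=A[Y_1,\dots,Y_r]/(h)$
with $h$ a non-zero-divisor, it is the complex $dh:B\to\bigoplus B\,dY_i$, in
homological degrees $1$ and $0$.

For an extension of valued fields $F\subset E$ and an $E^+$-module $M$, put
\[
\LL(E/F):=\LL_{E^+/F^+},\quad \Omega(E/F):=\Omega_{E^+/F^+},\quad
H_i(E/F;M):=H_i(\LL(E/F)\otimes_{E^+}M).
\]
A tower $F\subset E\subset C$ and a $C^+$-module $M$ give the exact transitivity
sequence
\step\begin{equation}\label{eq_trans}
H_{i+1}(C/E;M)\to H_i(E/F;M)\to H_i(C/F;M)\to H_i(C/E;M)\to\cdots
\end{equation}

\subsection{Algebraic extensions}\label{sec_alg}

\begin{lemma}\label{lem_key}
Let $E=F(x)$ be an extension of valued fields of degree $d$, with
$1<d\le\infty$. Suppose that every polynomial over $F$ of degree $<d$ splits in
$F$. Then the rings $F^+[y]$, for $y\in S:=E^+\cap(F+Fx)$, form a chain whose
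union is $E^+\cap F[x]$.
\end{lemma}

\begin{proof}
Let $y=bx+c$ and $y'=b'x+c'$ lie in $S$, with $|b|\le|b'|\ne0$. Then
$y-(b/b')y'$ lies in $F\cap E^+=F^+$, so $y\in F^+[y']$. Hence the rings form a
chain.

Let $g=\lambda\prod_i(X-r_i)\in F[X]$ have degree $<d$. Choose $c\in F$ with
$|x-c|\le|x-r_i|$ for all $i$, for instance the root nearest to $x$. Both
summands in $x-r_i=(x-c)+(c-r_i)$ have absolute value at most $|x-r_i|$.
Multiplying out, we find that the expansion $g=\sum_jg_j(X-c)^j$ satisfies
\step\begin{equation}\label{eq_gauss}
|g_j(x-c)^j|\le|g(x)|\qquad\text{for all }j.
\end{equation}
For $0<j<d$ the polynomial $X^j-g_j$ has a root $b_j\in F$. With
$y_j:=b_j(x-c)$ we have
\[
g(x)=g_0+\sum_{j>0}y_j^{\,j}.
\]
If $g(x)\in E^+$, then \eqref{eq_gauss} gives $g_0\in F^+$ and $y_j\in S$. Every
element of $F[x]$ is of the form $g(x)$ with $\deg g<d$, so we are done.
\end{proof}

\begin{theorem}\label{th_alg}
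Let $F\subset E$ be an algebraic extension of valued fields. Then
$H_i(E/F;M)=0$ for every $i\ge2$ and every $E^+$-module $M$.
\end{theorem}

\begin{proof}
Suppose first that $E=F^\alg$. The asserted property passes to filtered unions.
By Zorn's lemma there is a maximal intermediate field $F'$ such that $F'/F$ has
it. If $F'\ne E$, choose $x\in E\setminus F'$ of least degree over $F'$. Lemma
\ref{lem_key} applies, and shows that $F'(x)^+$ is a filtered union of rings
$F'^+[y]$. By Gauss's lemma, $F'^+[y]=F'^+[Y]/(h)$, where $h$ is the minimal
polynomial of $y$, scaled so that its largest coefficient is a unit. By
(\ref{par_cot}), the extension $F'(x)/F'$ has the property. So has $F'(x)/F$, by
\eqref{eq_trans}, which contradicts maximality.

In general, let $C:=E^\alg$. The theorem holds for $C/F$ and $C/E$. Applying
\eqref{eq_trans} to $C^+\otimes_{E^+}M$, we get
$C^+\otimes_{E^+}H_i(E/F;M)=0$ for $i\ge2$. We conclude by faithful flatness.
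\end{proof}

\begin{corollary}\label{cor_alg}
Let $F\subset E\subset C$ be valued fields, with $C$ algebraic over $E$.
\begin{enumerate}
\item $H_1(E/F;M)\to H_1(C/F;M)$ is injective for every $C^+$-module $M$.
\item If $C/E$ is separable, then $\Omega(C/E)$ is a torsion module,
$\LL(C/E)\simeq\Omega(C/E)[0]$, and $\Omega(E/F)\to\Omega(C/F)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) follows from the theorem and \eqref{eq_trans}. In (ii), the homology of
$\LL(C/E)$ is torsion, since the complex becomes acyclic over the field $C$. On
the other hand $H_1(C/E;C^+)$ is torsion-free, since $H_2(C/E;C^+/bC^+)=0$ for
all $b\ne0$. So it vanishes. The last assertion follows by \eqref{eq_trans} and
faithful flatness.
\end{proof}

\subsection{Deeply ramified fields}\label{sec_deep}

As in \cite[Def.~6.6.1]{GR}, a valued field $K$ is \emph{deeply ramified} if
$\Omega(K^\sep/K)=0$. By corollary \ref{cor_alg}(ii), we then have
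$\LL(E/K)\simeq0$ for every separable algebraic valued extension $E$ of $K$.

\begin{lemma}\label{lem_dense}
A deeply ramified field $K$ of rank one is not discretely valued.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is a uniformizer. Let $l$ be a prime different from the
characteristic, and $E:=K(y)$ with $y^l=\pi$. The non-zero terms of a sum
$\sum_{j<l}c_jy^j$ with $c_j\in K$ have distinct absolute values. Hence
$E^+=K^+[Y]/(Y^l-\pi)$, and $\Omega(E/K)=E^+/(ly^{l-1})\ne0$.
\end{proof}

\begin{lemma}\label{lem_Frob}
Let $F\subset E$ be separably closed valued fields of residue characteristic
$p>0$, and let $b\in F^+$ satisfy $p\in b^pF^+$. Suppose that $b\ne0$, or that
both fields are algebraically closed. Then $H_i(E/F;M)=0$ for every $i$ and
every $E^+/b^pE^+$-module $M$.
\end{lemma}

\begin{proof}
Put $A:=F^+/b^pF^+$ and $B:=E^+/b^pE^+$. By base change it suffices to show that
$\LL_{B/A}\simeq0$. The equations $X^p-b^pX=u$ can be solved in $F^+$ and in
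$E^+$. So the Frobenius maps $\Phi$ of $A$ and $B$ are surjective, with kernels
$bA$ and $bB$. Thus $\Phi_B$ is the base change of $\Phi_A$. As $B$ is flat over
$A$, Frobenius induces an isomorphism $\Phi_B^*\LL_{B/A}\to\LL_{B/A}$ in the
derived category. This map can be computed from the Frobenius of a simplicial
polynomial resolution of $B$ over $A$. It is therefore zero, since $d(t^p)=0$.
\end{proof}

\begin{proposition}\label{prop_crit}
Let $K\subset F$ be valued fields of rank one and residue characteristic $p>0$,
with $K$ deeply ramified. Let $a\in K$ with $0<|a|<1$.
\begin{enumerate}
\item $\Omega(F/K)$ is torsion-free.
\item If $\Omega(F/K)=a\,\Omega(F/K)$, then $F$ is deeply ramified.
\end{enumerate}
\end{proposition}

\begin{proof}
By lemma \ref{lem_dense} there is $b\in K$ with $0<|b|<1$ and $|p|\le|b|^p$. Put
$C:=F^\alg$ and $\Lambda:=C^+/b^pC^+$. For subfields $E'\subset E\subset C$, the
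module $H_1(E/E';\Lambda)$ maps onto the kernel of $b^p$ on
$C^+\otimes_{E^+}\Omega(E/E')$. Since the rank is one, it follows that
\step\begin{equation}\label{eq_tf}
H_1(E/E';\Lambda)=0\quad\Longrightarrow\quad\Omega(E/E')\text{ is torsion-free.}
\end{equation}
We have $\LL(K^\sep/K)\simeq0$, and lemma \ref{lem_Frob} applies to
$K^\sep\subset C$. Hence $H_1(C/K;\Lambda)=0$. Corollary \ref{cor_alg}(i) gives
$H_1(F/K;\Lambda)=0$, and (i) follows from \eqref{eq_tf}.

For (ii), consider the exact sequence
\[
0=H_1(C/K;\Lambda)\to H_1(C/F;\Lambda)\to\Lambda\otimes_{F^+}\Omega(F/K).
\]
The last term vanishes, because $a$ is nilpotent in $\Lambda$. So the middle
term vanishes, and then $H_1(F^\sep/F;\Lambda)=0$ by corollary \ref{cor_alg}(i).
By \eqref{eq_tf}, the torsion module $\Omega(F^\sep/F)$ is torsion-free, hence
zero.
\end{proof}

\subsection{The diagonal idempotent}\label{sec_idem}

\para
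Let $A$ be a finite \'etale algebra over a ring $R$, with multiplication
$\mu:A\otimes_RA\to A$. Its \emph{diagonal idempotent} is the unique
$e\in A\otimes_RA$ that annihilates $\ker\mu$ and satisfies $\mu(e)=1$. We have
$(\Tr\otimes1)(e)=1$, since $e$ cuts out a factor of rank one over $A$. Also
$(t\otimes1)e=(1\otimes t)e$ for $t\in A$. So, for $\varepsilon\in R$,
\step\begin{equation}\label{eq_trace}
\varepsilon e=\sum_iu_i\otimes v_i\quad\Longrightarrow\quad
\varepsilon t=\sum_i\Tr(tu_i)\,v_i\quad\text{for all }t\in A.
\end{equation}

\begin{proposition}\label{prop_idem}
Let $F$ be a field with a non-discrete valuation of rank one. Suppose that $F$
is deeply ramified, or has residue characteristic zero. Let $L$ be a finite
\'etale $F$-algebra with diagonal idempotent $e$, and $W$ the integral closure
of $F^+$ in $L$. Then $\eta e$ lies in the image of $W\otimes_{F^+}W$, for every
$\eta\in F$ with $|\eta|<1$.
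\end{proposition}

\begin{proof}
We may assume $n:=\dim_FL>0$. Choose $\varepsilon\in F^\times$ with
$|\eta|\le|\varepsilon|^n<1$. The discriminants $\det\Tr(w_iw_j)$ of the
$n$-tuples of elements of $W$ lie in $F^+$, and are not all zero. Let
$s\in(0,1]$ be the supremum of their absolute values. Pick a tuple
$w_1,\dots,w_n$ for which this value exceeds $|\varepsilon|^2s$; it is a basis
of $L$. Replacing $w_i$ by an element $\sum_jc_jw_j$ of $W$ multiplies the
discriminant by $c_i^2$. Hence $|\varepsilon c_i|<1$, and so
\step\begin{equation}\label{eq_basis}
\varepsilon W\subset F^+w_1+\dots+F^+w_n.
\end{equation}

Suppose that $F$ is deeply ramified. By (\ref{par_val}), the localizations of
$\Omega_{W/F^+}$ at the maximal ideals of $W$ vanish. So the kernel $I$ of
$\mu:W\otimes_{F^+}W\to W$ satisfies $I=I^2$. Put
$\delta_i:=w_i\otimes1-1\otimes w_i$. By \eqref{eq_basis}, $\varepsilon I$ is
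contained in the ideal generated by the $\delta_j$. As
$\varepsilon\delta_i\in I\cdot\varepsilon I$, we can write
\[
\varepsilon\delta_i=\sum_jt_{ij}\delta_j\qquad\text{with }t_{ij}\in I.
\]
The determinant $D:=\det(\varepsilon\cdot\mathrm{Id}-(t_{ij}))\in W\otimes_{F^+}W$
annihilates every $\delta_i$, and $\mu(D)=\varepsilon^n$. In $L\otimes_FL$ the
$\delta_i$ generate $\ker\mu$, which contains $1-e$. So there we have
$D=De=\varepsilon^ne$, and this case is settled.

Suppose next that the residue characteristic is zero. Let $(w_i^*)$ be the basis
dual to $(w_i)$ for the trace form. By \eqref{eq_trace} we have
$e=\sum_iw_i\otimes w_i^*$, and by \eqref{eq_basis} we have
$\Tr(\varepsilon w_i^*W)\subset F^+$. So it suffices to prove:

\begin{claim}
If $t\in L$ and $\Tr(tW)\subset F^+$, then $t\in W$.
\end{claim}

\begin{pfclaim}
By (\ref{par_val}), $W$ is the intersection of $L$ with the unit ball of
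$\widehat F\otimes_FL$, and it is dense in that ball. So we may assume that $F$
is complete and $L$ is a field, in which case $W=L^+$. If $|t|>1$, choose
$c\in F$ with $1<|c|\le|t|$. Then $c\in tW$, whereas $\Tr(c)=[L:F]\,c$ is not in
$F^+$.
\end{pfclaim}
\end{proof}

\section{Analytic geometry}

It remains to pass from fields to the local rings of adic spaces. The algebraic
part of this step is section \ref{sec_local}. Section \ref{sec_main} unwinds the
geometric definitions and concludes.

Throughout, $K$ is a deeply ramified field of rank one, $\fm$ is the maximal
ideal of $K^+$, and $a$ is a non-zero element of $\fm$. By lemma \ref{lem_dense}
we have $\fm=\fm^2$, and the word ``almost'' refers to this ideal. A map of
$K^+$-algebras $R\to B$ is called \emph{weakly \'etale} if $\fm$ annihilates the
functors $\Tor_1^R(B,-)$ and $\Tor_1^{B\otimes_RB}(B,-)$. This is the meaning of
\cite[Def.~3.1.1]{GR} for the associated almost algebras. The property is
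invariant under almost isomorphisms, and is preserved by filtered colimits and
localizations of $B$.

\subsection{\'Etale algebras over a local ring}\label{sec_local}

\para\label{par_local}
Let $O$ be a local $K$-algebra with maximal ideal $\fn$. Suppose that its
residue field $F$ carries a valuation of rank one extending that of $K$. Let
$O^\circ\subset O$ be the preimage of $F^+$, and let $O^+$ be a $K^+$-algebra
with $\fm O^\circ\subset O^+\subset O^\circ$.

\begin{proposition}\label{prop_local}
In the situation of \textup{(\ref{par_local})}, suppose that $F$ is deeply
ramified or has residue characteristic zero. Let $A$ be a finite \'etale
$O$-algebra with diagonal idempotent $e$, and $A^+$ the integral closure of
$O^+$ in $A$. Then:
\begin{enumerate}
\item $\fm e$ lies in the image of $A^+\otimes_{O^+}A^+$.
\item $O^+\to A^+$ is weakly \'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
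If $t$ is integral over $O^\circ$ and $\varepsilon\in\fm$, then $\varepsilon t$
is integral over $O^+$. So replacing $O^+$ by $O^\circ$ changes both rings by
almost isomorphisms, and we may assume $O^+=O^\circ$.

Let $L:=A/\fn A$, and let $W$ be the integral closure of $F^+$ in $L$. If
$t\in A$ maps into $W$, its characteristic polynomial reduces modulo $\fn$ to a
polynomial over $F^+$, and so has coefficients in $O^+$. Hence $A^+$ is the
preimage of $W$, and $\Tr(A^+)\subset O^+$. In particular $\fn A\subset A^+$ and
$A=A^+[1/a]$.

(i): By proposition \ref{prop_idem}, the assertion holds modulo
$\fn(A\otimes_OA)$. This ideal is spanned by the tensors $u\otimes v$ with
$u\in\fn A$. Such a tensor equals $a^{-k}u\otimes a^kv$, and both factors lie in
$A^+$ for large $k$.

(ii): Let $\varepsilon\in\fm$, and choose
$z=\sum_iu_i\otimes v_i\in P:=A^+\otimes_{O^+}A^+$ with image $\varepsilon e$.
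By \eqref{eq_trace}, multiplication by $\varepsilon$ on $A^+$ factors through a
finite free $O^+$-module. Hence $\fm$ annihilates $\Tor_1^{O^+}(A^+,-)$. It
therefore annihilates the kernel of
\[
P\to A^+\otimes_{O^+}A=A\otimes_OA.
\]
It follows that $\varepsilon z$ annihilates the kernel of $\mu:P\to A^+$. So
$t\mapsto(t\otimes1)\varepsilon z$ is a $P$-linear map $A^+\to P$, whose
composite with $\mu$ is multiplication by $\varepsilon^2$. Thus $\varepsilon^2$
annihilates $\Tor_1^P(A^+,-)$, and the elements $\varepsilon^2$ generate $\fm$.
\end{proof}

\begin{corollary}\label{cor_fields}
Let $F$ be a field with a non-discrete valuation of rank one, and take almost
ring theory relative to the maximal ideal of $F^+$. The following are
equivalent:
\begin{enumerate}
\item $F$ is deeply ramified.
\item $F^+\to F^{\sep+}$ is weakly \'etale.
\item $\Omega(F^\sep/F)$ is almost zero.
\end{enumerate}
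\end{corollary}

\begin{proof}
Put $B:=F^{\sep+}$. For (i)$\Rightarrow$(ii), apply the proposition with
$K=O=F$, pass to the colimit, and localize. (ii)$\Rightarrow$(iii) holds because
$\Omega(F^\sep/F)=\Tor_1^{B\otimes_{F^+}B}(B,B)$. Assume (iii). The maximal
ideal of $F^+$ generates that of $B$, so $\Omega(F^\sep/F)$ is the module of
differentials of the residue field extension. It vanishes, because this
extension is algebraic and the residue field of $F^\sep$ is perfect (see the
proof of lemma \ref{lem_Frob}).
\end{proof}

\subsection{Deeply ramified systems of adic spaces}\label{sec_main}

\para\label{par_def}
Suppose now that $K$ is complete. We recall the definitions of
\cite[\S7.4]{GR}. Let $X$ be an adic space of finite type over $\Spa(K,K^+)$.
For an affinoid open subset $U$, the ring $\cO_X^+(U)$ is the filtered union of
its open $K^+$-subalgebras $B$ of topologically finite presentation. The sheaf
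$\Omega^+_{X/K}$ is associated with the presheaf
\[
U\mapsto\colim_B\widehat\Omega_{B/K^+},
\]
where the hat denotes $a$-adic completion.

Let $(X_\alpha)$ be a system of such spaces, indexed by a small cofiltered
category, and $X_\infty$ its limit as a locally ringed space. The sheaves
$\cO_{X_\infty}$, $\cO^+_{X_\infty}$ and $\Omega^+_{X_\infty/K}$ are the
colimits of the pullbacks of the corresponding sheaves on the $X_\alpha$. The
system is \emph{deeply ramified} if
$\Omega^+_{X_\infty/K}\to\Omega^+_{X_\infty/K}\otimes_{K^+}K$ is an epimorphism.

\para\label{par_facts}
We need two standard facts. First, a finite \'etale covering of an affinoid
$\Spa(R,R^+)$ has the form $\Spa(R',R'^+)$, where $R'$ is finite \'etale over
$R$ and $R'^+$ is the integral closure of $R^+$ in $R'$
\cite[\S\S1.4, 1.6]{Hu}.

Second, consider a cofiltered system of spectral spaces and quasi-compact maps.
Its limit is spectral, and is non-empty if all the spaces are. Given a
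compatible system of sheaves, the global sections of their colimit on the limit
space are the colimit of their global sections. See
\cite[``Limits of spectral spaces'' and ``Cohomology and colimits'']{St}.

\begin{theorem}[{\cite[Th.~7.4.17]{GR}}]\label{th_main}
Let $K$ be a complete deeply ramified field of rank one, and $(X_\alpha)$ a
deeply ramified system over $K$. Let $(f_\alpha:Y_\alpha\to X_\alpha)$ be a
morphism of cofiltered systems, with every $f_\alpha$ finite \'etale. Then
\[
\cO^+_{X_\infty,x}\to(f_{\infty*}\cO^+_{Y_\infty})_x
\]
is weakly \'etale for every $x\in X_\infty$.
\end{theorem}

\begin{proof}
Put $O:=\cO_{X_\infty,x}$ and $O^+:=\cO^+_{X_\infty,x}$. The ring $O$ is local,
and $O^+$ is the preimage of a valuation ring $V$ of its residue field $F$. The
valuations defining the points of an adic space are continuous. So $a$ is not a
unit of $V$, and every non-zero element of $V$ divides a power of $a$. The
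radical $\fp$ of $aV$ is therefore the smallest non-zero prime of $V$, and
$F^+:=V_\fp$ has rank one. Since $\fm F^+\subset\fp F^+=\fp\subset V$, we are in
the situation of (\ref{par_local}).

\begin{claim}\label{cl_deep}
If the residue characteristic is positive, then $F$ is deeply ramified.
\end{claim}

\begin{pfclaim}
Let $\Omega:=\Omega(F/K)$. By proposition \ref{prop_crit}(i), $\Omega$ has no
$a$-torsion, and hence neither has its completion $\widehat\Omega$. Let $N$ be
the stalk of $\Omega^+_{X_\infty/K}$ at $x$. It is a filtered colimit of modules
$\widehat\Omega_{B/K^+}$, where the rings $B$ have colimit $O^+$. The maps
$B\to F^+$ induce a $K^+$-linear map $N\to\widehat\Omega$, whose image contains
$dt$ for every $t\in V$.

By hypothesis, every element of $N$ is the sum of a torsion element and a
multiple of $a$. So the image of $N$ lies in $a\widehat\Omega$, and
$dt\in a\Omega$ for every $t\in V$. These elements generate $\Omega$, because
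$F^+$ is a localization of $V$. Now apply proposition \ref{prop_crit}(ii).
\end{pfclaim}

Let $x_\alpha\in X_\alpha$ be the image of $x$.

\begin{claim}\label{cl_stalk}
$(f_{\infty*}\cO^+_{Y_\infty})_x=\colim_\alpha(f_{\alpha*}\cO^+_{Y_\alpha})_{x_\alpha}$.
\end{claim}

\begin{pfclaim}
Let $T$ be the limit of the spectral spaces $f_\alpha^{-1}U$, over the pairs
$(\alpha,U)$ where $U$ is an affinoid neighborhood of $x_\alpha$. By
(\ref{par_facts}), the composite
\[
\colim_\alpha(f_{\alpha*}\cO^+_{Y_\alpha})_{x_\alpha}\to
(f_{\infty*}\cO^+_{Y_\infty})_x\to\Gamma(T,\cO^+_{Y_\infty}|_T)
\]
is bijective. It remains to see that the second map is injective. Suppose that a
section vanishes on $T$. As $T$ is quasi-compact, the section vanishes on the
preimage of some open subset $U'\subset Y_\alpha$ containing the image of $T$.
For $\beta\to\alpha$, consider the closed subsets of the spaces $f_\beta^{-1}U$
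formed by the points that do not map into $U'$. Their limit is empty, so one of
them is empty. Hence the germ of the section at $x$ is zero.
\end{pfclaim}

Put $O_\alpha:=\cO_{X_\alpha,x_\alpha}$ and
$A_\alpha:=(f_{\alpha*}\cO_{Y_\alpha})_{x_\alpha}$. By (\ref{par_facts}) and
claim \ref{cl_stalk}, the stalk $(f_{\infty*}\cO^+_{Y_\infty})_x$ is the
integral closure of $O^+$ in
$\colim A_\alpha=\colim\,(O\otimes_{O_\alpha}A_\alpha)$. So it is the filtered
colimit of the integral closures of $O^+$ in the finite \'etale $O$-algebras
$O\otimes_{O_\alpha}A_\alpha$. Each of these integral closures is weakly \'etale
over $O^+$, by claim \ref{cl_deep} and proposition \ref{prop_local}(ii).
\end{proof}

\para\label{par_uniform}
The uniform estimates of \cite[\S7.5]{GR} now follow without any study of the
semicontinuity of the discriminant. Suppose that the $X_\alpha$ are
quasi-separated, as the compactness argument of \emph{loc.~cit.} also requires,
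and that the coverings $f_\alpha$ are the base changes of a single $f_\beta$.
For $x\in X_\alpha$, let $A_x^+:=(f_{\alpha*}\cO^+_{Y_\alpha})_x$, and let $e_x$
be the diagonal idempotent of $(f_{\alpha*}\cO_{Y_\alpha})_x$.

\begin{corollary}\label{cor_uniform}
In the situation of \textup{(\ref{par_uniform})}, let $\varepsilon\in\fm$. There
exists $\alpha\to\beta$ such that, for all $\gamma\to\alpha$ and all
$x\in X_\gamma$, the element $\varepsilon e_x$ lies in the image of
$A_x^+\otimes A_x^+$. At a point of rank one where $f_\gamma$ has degree $n$,
the discriminant ideal then contains $\varepsilon^n$.
\end{corollary}

\begin{proof}
An identity $\varepsilon e_x=\sum_iu_i\otimes v_i$ with $u_i,v_i\in A_x^+$
persists near $x$ and under pullback. So the points of $X_\gamma$ at which there
is no such identity form a closed subset $Z_\gamma$, and the $Z_\gamma$ form a
cofiltered system. By claim \ref{cl_deep} and proposition \ref{prop_local}(i),
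such an identity holds at every point of $X_\infty$, and it descends to some
$X_\gamma$. Thus the limit of the $Z_\gamma$ is empty, and so is some
$Z_\alpha$.

At a point of rank one, \eqref{eq_trace} shows that $\varepsilon$ annihilates
the cokernel of the trace form $W\to W^*$ on the ring of integers $W$ of the
fibre. Taking $n$-th exterior powers gives the last assertion.
\end{proof}

\section{Appendix}

The proof of theorem \ref{th_main} used lemma \ref{lem_key} only in finite
degree. The case $d=\infty$ yields the theorems of \cite[\S6.5]{GR} on the
cotangent complex of an arbitrary extension. Valuations may again have any rank.

\subsection{Transcendental extensions}

Let us call an extension of valued fields $F\subset E$ \emph{differentially
flat} if $H_i(E/F;M)=0$ for all $i\ge1$ and all $M$. Equivalently, $\LL(E/F)$ is
a flat module placed in degree zero. The property is stable under composition
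and filtered unions. The first lemma follows \cite[Prop.~6.5.6]{GR}.

\begin{lemma}\label{lem_rational}
If $K$ is algebraically closed and $x$ is transcendental, every valued extension
$K\subset E=K(x)$ is differentially flat.
\end{lemma}

\begin{proof}
Suppose that $|x-c|\in|K|$ for all $c\in K$. Then $|E|=|K|$, so $E^+$ is a
localization of $E^+\cap K[x]$. By lemma \ref{lem_key}, this ring is a filtered
union of polynomial algebras.

Otherwise we may assume $|x|\notin|K|$. As $|K^\times|$ is divisible, the
non-zero terms of a Laurent polynomial in $x$ have distinct absolute values.
Hence $R:=E^+\cap K[x,x^{-1}]$ is spanned by monomials, and $E^+$ is a
localization of $R$. Extracting roots of the coefficients, we see that $R$ is
the filtered union of the rings $B=K^+[y,z]$, with $y\in E^+\cap Kx$ and
$z\in E^+\cap Kx^{-1}$.

Such a ring is either a polynomial algebra, or $K^+[Y,Z]/(YZ-c)$ with $c\ne0$.
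In the latter case $\LL_{B/K^+}\simeq\Omega_{B/K^+}[0]$ by (\ref{par_cot}). This
module is graded by the degree in $x$. Its homogeneous components are cyclic
over $K^+$, with generators $y^jdy$, $z\,dy$ and $z^jdz$, where $j\ge0$. So it
embeds in $E\,dx$. Passing to the colimit and localizing, we find that
$\LL(E/K)$ is a torsion-free module placed in degree zero.
\end{proof}

\begin{lemma}\label{lem_zero}
A valued field $F$ of residue characteristic zero with divisible value group is
deeply ramified.
\end{lemma}

\begin{proof}
All algebraic extensions of $F$ have the same value group. By Zorn's lemma, as
in theorem \ref{th_alg}, it suffices to show that $dy=0$ for every
$y=b(x-c_0)\in S$, in the situation of lemma \ref{lem_key} with $d<\infty$.

Let $f$ be the minimal polynomial of $x$. Choose $c\in F$ at least as near to
$x$ as $c_0$ and the roots of $f'$. Let $z$ be an $F$-multiple of $x-c$ with
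$|z|=1$. Then $y\in F^+[z]$. Let $h=\sum_jh_jZ^j$ be the minimal polynomial of
$z$, scaled so that $\max_j|h_j|=1$. Since $h(z)=0$, this maximum is attained
for some $j\ge1$. Inequality \eqref{eq_gauss} for $f'$ gives
$|h'(z)|\ge|jh_j|=1$. Hence $dz=0$, and so $dy=0$.
\end{proof}

\begin{theorem}
Let $K\subset E$ be any extension of valued fields.
\begin{enumerate}
\item If $K$ is algebraically closed, $E/K$ is differentially flat. In
particular $\Omega(E/K)$ is torsion-free.
\item In general, $H_i(\LL(E/K))=0$ for $i\ge2$. The module $H_1(\LL(E/K))$ is
torsion-free, and it vanishes if $K$ is perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i\ge1$. By theorem \ref{th_alg}, \eqref{eq_trans} and faithful flatness,
the vanishing of $H_i(E^\alg/K;-)$ implies that of $H_i(E/K;-)$.

(i): We may thus assume that $E$ is algebraically closed. If the residue
characteristic is $p>0$, apply lemma \ref{lem_Frob} with $b^p=p$. When $p=0$ in
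$K$, it gives $\LL(E/K)\simeq0$. Otherwise it shows that $p$ acts invertibly on
$\LL(E/K)$, and we may replace $K^+$ and $E^+$ by $K^+[1/p]$ and $E^+[1/p]$.

So assume that the residue characteristic is zero. By Zorn's lemma we may assume
$E=K(x)^\alg$. If $|K(x)|=|K|$, let $F:=K(x)$. Otherwise translate $x$ so that
$|x|\notin|K|$, and let $F:=\bigcup_nK(x^{1/n!})$, for a compatible choice of
roots. By lemma \ref{lem_rational}, $F/K$ is differentially flat. The value
group of $F$ is divisible, so $\LL(E/F)\simeq0$ by lemma \ref{lem_zero}. This
proves (i).

(ii): Apply theorem \ref{th_alg} and (i) to $K\subset K^\alg\subset E^\alg$. We
get $H_i(E^\alg/K;-)=0$, and hence $H_i(E/K;-)=0$, for $i\ge2$. As in corollary
\ref{cor_alg}, it follows that $H_1(\LL(E/K))$ is torsion-free. So it embeds in
the $H_1$ of the cotangent complex of the field extension, which vanishes when
$K$ is perfect.
\end{proof}

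\end{document}
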